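\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Top}{top}

\begin{document}

\title{A Tight Quantitative Version of Gibbard's Theorem\\ on Randomized Voting Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gibbard's theorem of 1977 states that a strategyproof randomized
voting rule is a mixture of rules that depend on a single voter and
rules that choose between two fixed alternatives. For deterministic
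rules, the works of Friedgut, Kalai, Keller and Nisan, of Isaksson,
Kindler and Mossel, and of Mossel and R\'acz give a quantitative
counterpart: a rule that is $\epsilon$-far from strategyproof has total
manipulation power at least polynomial in $\epsilon$ and in $1/n$,
where $n$ is the number of voters.

We prove a quantitative theorem for randomized rules. Fix the number of
alternatives, and let the voters be independent, with each ranking
having probability bounded away from zero. If the expected gains from
manipulation, summed over the voters, are at most
$\exp(-C/\epsilon^2)$, then the rule is $\epsilon$-close to a
strategyproof one. The constant $C$ does not depend on $n$. In contrast
with the deterministic case, the exponential dependence is necessary:
the bound is tight up to the value of $C$. We also obtain a
quantitative random dictatorship theorem, and a polynomial bound for
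rules whose probabilities have a bounded denominator. The proof uses
the Efron--Stein decomposition, upper and lower tail bounds for sums of
independent variables, and a reverse hypercontractive inequality for
monotone events.
\end{abstract}

\section{Introduction}
\label{sec:Introduction}

Suppose that $n$ voters have to choose one element of a set $A$ of
$k\geq 3$ alternatives. Each voter submits a strict ranking of $A$. We
write $\Omega$ for the set of rankings, and call
$\sigma=(\sigma_1,\ldots,\sigma_n)\in\Omega^n$ a {\it profile}. A {\it
randomized voting rule}, or simply a {\it rule}, assigns to each
profile a probability vector $F(\sigma)=(F_a(\sigma))_{a\in A}$, from
which the winner is drawn.

A voter may profit from submitting a false ranking. Let
$\sigma^{i\to\pi}$ be the profile obtained by replacing $\sigma_i$ with
$\pi$, and let $T_j(\sigma_i)$ be the set of the $j$ alternatives that
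$\sigma_i$ ranks highest. The gain of voter $i$ from reporting $\pi$ is
\[
\gain_i(\sigma,\pi)=\max_{0\leq j\leq k}\ \sum_{a\in T_j(\sigma_i)}
\big(F_a(\sigma^{i\to\pi})-F_a(\sigma)\big).
\]
This is the largest increase in her expected utility, over all
utilities with values in $[0,1]$ that are weakly consistent with
$\sigma_i$. The rule is {\it strategyproof} if all the gains are zero.

Gibbard~\cite{Gibbard73} and Satterthwaite~\cite{Satterthwaite} proved
that a deterministic strategyproof rule either depends on one voter or
has at most two possible outcomes. Gibbard~\cite{Gibbard77} later
showed that with randomization, one can do no more than mix rules of
these two types.

\begin{theorem}[Gibbard]\label{Thm:Gibbard}
A rule is strategyproof if and only if it is a convex combination of
strategyproof rules, each of which is:
\begin{itemize}
\item unilateral, i.e., depends on the ranking of a single voter, or
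\item a duple, i.e., gives positive probability only to two fixed
alternatives.
\end{itemize}
\end{theorem}

The best known consequence of this theorem is that a strategyproof rule
which respects unanimity is a {\it random dictatorship}: it draws a
voter from a fixed distribution and elects her favorite alternative.

These theorems guarantee a single profitable manipulation, which may be
both rare and tiny. For deterministic rules, much more is known.
Friedgut, Kalai, Keller and Nisan~\cite{FKKN} proved that a rule on
three alternatives which is far from the two trivial types can be
manipulated with non-negligible probability on a uniformly random
profile. Isaksson, Kindler and Mossel~\cite{IKM} treated neutral rules
on four or more alternatives. Mossel and R\'acz~\cite{MR} removed the
neutrality assumption: if a deterministic rule is $\epsilon$-far from
strategyproof, then a uniformly random profile is manipulable with
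probability polynomial in $\epsilon$, $1/n$ and $1/k$.

For randomized rules, approximate strategyproofness has been studied
under hypotheses of a different kind. Birrell and Pass~\cite{BP} bound
the gain at {\it every} profile, and determine how well rules with this
property can approximate deterministic ones. Leung, Lui and
Pass~\cite{LLP} prove impossibility results for anonymous rules whose
incentive constraints hold for a whole family of i.i.d.\ beliefs. This
leaves the analogue of the question answered in~\cite{FKKN,IKM,MR}: if
the voters gain little on average under one given distribution, must
the rule be close to one of Gibbard's mixtures? To the best of our
knowledge, no bound independent of the number of voters was known, even
for three alternatives and the uniform distribution.

\bigskip

In this paper we answer this question and find the exact rate. We first
specify the distributions that we allow and the quantities that we
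compare.

\begin{definition}
A product measure $\mu=\mu_1\times\cdots\times\mu_n$ on $\Omega^n$ is
$\alpha$-smooth if $\mu_i(\pi)\geq\alpha>0$ for every voter $i$ and
every $\pi\in\Omega$.
\end{definition}

The uniform measure is $(1/k!)$-smooth. In general, the voters need not
be identically distributed.

\begin{definition}
The distance between rules $F$ and $G$ is
$\frac12\sum_a\E_\mu|F_a-G_a|$, and $D(F)$ is the distance from $F$ to
the nearest strategyproof rule. The total manipulation power of $F$ is
\[
M(F)=\sum_{i=1}^n\E_{\sigma\sim\mu}\sum_{\pi\sim\sigma_i}
\gain_i(\sigma,\pi),
\]
where $\pi\sim\sigma_i$ means that $\pi$ is obtained from $\sigma_i$ by
swapping two adjacent alternatives.
\end{definition}

Note that $M(F)$ counts only the simplest manipulations. Our main
result is the following.

\begin{theorem}\label{Thm:Main}
There exists $C=C(k,\alpha)$ such that for every $n$, every
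$\alpha$-smooth $\mu$, every rule $F$ and every $0<\epsilon\leq1$, if
\[
M(F)\leq\exp(-C/\epsilon^2),
\]
then $D(F)\leq\epsilon$.
\end{theorem}

In view of the deterministic theory, one might expect the true
dependence on $\epsilon$ to be polynomial. It is not, even if the
voters may use their best manipulations.

\begin{theorem}\label{Thm:Tight}
There exists $c=c(k,\alpha)>0$ such that for every $0<\epsilon<c$,
every $n\geq1/\epsilon^2$ and every $\alpha$-smooth $\mu$, some rule
$F$ satisfies $D(F)\geq\epsilon$ and
\[
M(F)\leq k\sum_{i=1}^n\E\max_{\pi\in\Omega}\gain_i(\sigma,\pi)
\leq\exp(-c/\epsilon^2).
\]
\end{theorem}

In the example, the probability of each alternative is an affine
function of its plurality score. The slope is too steep for the
probabilities to be nonnegative at all profiles, but the profiles at
which they have to be modified are exponentially rare. The example uses
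very fine lotteries, and this is unavoidable.

\begin{theorem}\label{Thm:Granular}
There exists $c=c(k,\alpha)>0$ such that if $\mu$ is $\alpha$-smooth
and all the values $F_a(\sigma)$ are multiples of $1/q$ for a positive
integer $q$, then $D(F)\leq C\cdot M(F)^c$, where $C=C(k,\alpha,q)$.
\end{theorem}

The case $q=k!$ includes all the rules that select a set of winners and
break the tie uniformly. The case $q=1$ is that of deterministic rules,
which was treated for the uniform measure in~\cite{FKKN,IKM,MR}.
Finally, we obtain a quantitative random dictatorship theorem.
Unanimous profiles are exponentially rare, so we assume instead that
every alternative is sometimes an almost sure winner.

\begin{theorem}\label{Thm:Dictator}
There exists $C=C(k,\alpha)$ such that the following holds for every
$\alpha$-smooth $\mu$ and all $0<\epsilon,\beta\leq1/2$. If
$\mu(F_a\geq1-\epsilon)\geq\beta$ for every $a\in A$, and
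$M(F)\leq\beta^{C/\epsilon^2}$, then $F$ is within distance $C\epsilon$
of a random dictatorship.
\end{theorem}

The proof of Theorem~\ref{Thm:Main} has three steps.
\begin{enumerate}
\item We show that $F$ is $O(\sqrt{M(F)})$-close to a sum of
single-voter terms and pairwise terms. This sum satisfies all the
incentive constraints, but it may assign negative ``probabilities''.

\item We cancel the pairwise terms by an alternating sum over four
correlated profiles. As $F$ is bounded, a lower tail bound then shows
that the single-voter terms, apart from those of $O(\log(1/M(F)))$
voters, have total variance $O(1/\log(1/M(F)))$.

\item We use a reverse hypercontractive inequality to show that all the
terms are simultaneously low on a set whose measure is larger than the
error of the first step. Since $F\geq0$ on this set, a small truncation
of the terms gives a genuine rule.
\end{enumerate}

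Reverse hypercontractivity was discovered by Borell~\cite{Borell} and
extended to general product spaces by Mossel, Oleszkiewicz and
Sen~\cite{MOS}. Its use in social choice, to make several events occur
together, comes from~\cite{Mossel-Arrow,MR}. The second step is close
in spirit to the work of Dinur, Friedgut, Kindler and
O'Donnell~\cite{DFKO} on the Fourier tails of bounded functions. We
make no attempt to optimize the dependence of the constants on $k$ and
$\alpha$, which is poor.

\medskip

Section~\ref{sec:Preliminaries} collects the tools.
Section~\ref{sec:Lemma} contains the first step, which is our main
lemma. Theorems~\ref{Thm:Main}, \ref{Thm:Granular}
and~\ref{Thm:Dictator} are proved in Section~\ref{sec:Proof}, and
Theorem~\ref{Thm:Tight} in Section~\ref{sec:Tightness}. Some open
questions are listed in Section~\ref{sec:Questions}.

\section{Preliminaries}
\label{sec:Preliminaries}

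From now on, $\mu$ is a fixed $\alpha$-smooth measure. In particular,
$\alpha\leq1/6$. The constants implicit in $O(\cdot)$ depend only on
$k$ and $\alpha$, and logarithms are natural. For distinct $a,b\in A$,
the vector $x^{ab}\in\{0,1\}^n$ is defined by $x_i^{ab}=1$ if and only
if $\sigma_i$ ranks $a$ above $b$.

\subsection{Adjacent Swaps}

Join two rankings by an {\it edge} if they differ by a swap of two
adjacent alternatives $a,b$, and give this edge the {\it label}
$e=\{a,b\}$. Any two rankings are joined by a path whose labels are the
pairs on which they disagree, each used once. An edge of voter $i$ is a
pair of profiles that agree outside coordinate $i$ and form an edge in
that coordinate.

A map $H:\Omega^n\to\R^A$ is {\it localized} if $H_d$ is constant on
every edge whose label does not contain $d$. It is {\it non-perverse}
if $H_a$ never decreases when $a$ is raised along an edge. These
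notions, and the next claim, are from~\cite{Gibbard77}.

\begin{claim}\label{Claim:Local}
A localized and non-perverse rule is strategyproof.
\end{claim}

\begin{proof}
Go from the true ranking to the false one along a path as above. Each
step lowers an alternative past one that is truly worse, and can only
transfer probability from the former to the latter.
\end{proof}

For an edge $\ell=\{\sigma,\sigma'\}$ of voter $i$, put
$\mu(\ell)=\mu(\sigma)+\mu(\sigma')$, and define its {\it defect} by
$\Delta(\ell)=\gain_i(\sigma,\sigma_i')+\gain_i(\sigma',\sigma_i)$.
Since $\mu(\ell)\leq\min(\mu(\sigma),\mu(\sigma'))/\alpha$, summing
over the edges of all the voters gives
\begin{equation}\label{Eq:Defect}
\sum_\ell\mu(\ell)\Delta(\ell)\leq M(F)/\alpha.
\end{equation}

\begin{claim}\label{Claim:Defect}
Let $\ell=\{\sigma,\sigma'\}$ be an edge with label $\{a,b\}$, where
$a$ is higher in $\sigma$. Then
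$F_a(\sigma')-F_a(\sigma)\leq\Delta(\ell)$, and
$|F_d(\sigma')-F_d(\sigma)|\leq2\Delta(\ell)$ for all $d\neq a,b$.
\end{claim}

\begin{proof}
Let $i$ be the voter involved, let $j$ be the position of $a$ in
$\sigma_i$, and put
$y_l=\sum_{d\in T_l(\sigma_i)}(F_d(\sigma')-F_d(\sigma))$. Then
$y_l\leq\gain_i(\sigma,\sigma'_i)$ for all $l$. For $l\neq j$ we have
$T_l(\sigma_i)=T_l(\sigma'_i)$, and so also
$-y_l\leq\gain_i(\sigma',\sigma_i)$. The claim follows, since the
probability of the alternative in position $l$ of $\sigma_i$ changes by
$y_l-y_{l-1}$.
\end{proof}

\subsection{The Efron--Stein Decomposition and Averaging over Swaps}

For $S\subset[n]$, let $V_S\subset L^2(\mu)$ be the space of functions
that depend only on the coordinates in $S$ and have mean zero in each
of them. Then $L^2(\mu)$ is the orthogonal sum of the spaces $V_S$, and
$V_{I\cup J}=V_I\otimes V_J$ for disjoint $I,J$
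(see~\cite[Chapter~8]{ODonnell}). We write $f^S$ for the component of
$f$ in $V_S$.

Let $\mathcal E$ be a set of pairs of alternatives. The edges with
labels in $\mathcal E$ split $\Omega$ into connected components. Let
$P_i^{\mathcal E}$ be the operator that averages coordinate $i$ over
its component, with respect to $\mu_i$. For $B\subset[n]$ and a pair
$e$, put
\[
P_B^{\mathcal E}=\prod_{i\in B}P_i^{\mathcal E},\qquad
Q_B^e=\Id-P_B^{\{e\}}.
\]
These operators are orthogonal projections, and they preserve each
$V_S$. Since operators that act on different coordinates commute,
\begin{equation}\label{Eq:ES}
\|Q_B^ef\|_2^2\leq\|Q_{[n]}^ef\|_2^2\leq\sum_{i=1}^n\|Q_{\{i\}}^ef\|_2^2.
\end{equation}

\begin{proposition}\label{Prop:Gap}
For all $B$, $\mathcal E$ and $f\in L^2(\mu)$,
\[
\|f-P_B^{\mathcal E}f\|_2=O\Big(\sum_{e\in\mathcal E}\|Q_B^ef\|_2\Big).
\]
\end{proposition}

\begin{proof}
Let $K_i$ be the product of the operators $P_i^{\{e\}}$,
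$e\in\mathcal E$, in a fixed order. Then
$K_iP_i^{\mathcal E}=P_i^{\mathcal E}K_i=P_i^{\mathcal E}$. If $K_i$
preserves the norm of a function in $L^2(\mu_i)$, then this function is
fixed by each of the projections, and hence by $P_i^{\mathcal E}$.
Therefore $\|K_i-P_i^{\mathcal E}\|<1$. This norm is continuous in
$\mu_i$, which ranges over a compact set, so it is at most $1-\kappa$
for some $\kappa=\kappa(k,\alpha)>0$.

Let $K=\prod_{i\in B}K_i=\prod_{e\in\mathcal E}P_B^{\{e\}}$. The joint
eigenspaces of the projections $P_i^{\mathcal E}$, $i\in B$, are
orthogonal and $K$-invariant. On the range of $P_B^{\mathcal E}$ the
operator $K$ is the identity, and on each of the other eigenspaces its
norm is at most $1-\kappa$. Thus
\[
\kappa\|f-P_B^{\mathcal E}f\|_2\leq\|f-Kf\|_2
\leq\sum_{e\in\mathcal E}\|f-P_B^{\{e\}}f\|_2,
\]
where the last inequality is obtained by telescoping.
\end{proof}

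We use two choices of $\mathcal E$. For each pair $e=\{a,b\}$ fix an
order of its elements, let $\chi_i^e$ be the variable $x_i^{ab}$
normalized to have mean zero and variance one, and put
$\chi_B^e=\prod_{i\in B}\chi_i^e$. Let $\emptyset\neq B\subset S$.
\begin{itemize}
\item If $\mathcal E$ consists of all the pairs, then there is one
component, and $P_B^{\mathcal E}$ vanishes on $V_S$.
\item If $\mathcal E$ consists of all the pairs except $e$, then there
are two components, determined by the order on $e$. Hence
$P_B^{\mathcal E}$ acts on $V_S$ as the orthogonal projection onto
$\chi_B^e\otimes V_{S\setminus B}$.
\end{itemize}
A swap with label $e$ does not change the order on any other pair.
Combining this with the first choice in Proposition~\ref{Prop:Gap}, we
get for every non-empty $B$ that
\begin{equation}\label{Eq:Chi}
Q_B^e\chi_B^{e'}=0\quad\mbox{for }e'\neq e,\qquad\mbox{and}\qquad
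1/\|Q_B^e\chi_B^e\|_2=O(1).
\end{equation}

\subsection{Distance to Monotonicity}

Let $\nu$ be a product measure of full support on $\{0,1\}^n$. For
$f:\{0,1\}^n\to\R$ and $B\subset[n]$, let $\dist_B(f)$ be the
$L^1(\nu)$ distance from $f$ to the set of functions that are
non-decreasing in every coordinate of $B$. The following is a version,
for blocks of coordinates, of the dimension reduction used in
monotonicity testing~\cite{Dodis,BRY}.

\begin{proposition}\label{Prop:Monotone}
If $B_1,\ldots,B_N$ is a partition of $[n]$, then there exists a
non-decreasing function $h$ such that
$\|f-h\|_1\leq2\sum_j\dist_{B_j}(f)$ and $\Var h\leq\Var f$.
\end{proposition}

\begin{proof}
Let $R_B$ be the nearest point map in $L^2(\nu)$ onto the convex cone
of functions that are non-decreasing in the coordinates of $B$. It acts
by the same map $R$ on each fiber $\{0,1\}^B$. The cone is invariant
under adding constants, so $R$ preserves means. Also, $R_B$ does not
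increase the variance, as it fixes the constants and does not increase
$L^2$ distances.

The map $R$ preserves order. Indeed, if $u\leq v$, then pointwise
\[
(u-Ru\wedge Rv)^2+(v-Ru\vee Rv)^2\leq(u-Ru)^2+(v-Rv)^2.
\]
Both $Ru\wedge Rv$ and $Ru\vee Rv$ are non-decreasing, so uniqueness of
the nearest point gives $Ru\wedge Rv=Ru$. It follows that $R_B$
preserves monotonicity in the coordinates outside $B$. It also follows,
as in~\cite{CT}, that for arbitrary $u,v$,
\[
\E(Ru-Rv)_+\leq\E\big(R(u\vee v)-Rv\big)=\E(u-v)_+.
\]
Thus $R_B$ does not increase $L^1$ distances, and in particular
$\|f-R_Bf\|_1\leq2\dist_B(f)$. The function
$h=R_{B_N}\cdots R_{B_1}f$ is non-decreasing, and by telescoping,
$\|f-h\|_1\leq\sum_j\|f-R_{B_j}f\|_1$.
\end{proof}

\subsection{Reverse Hypercontractivity and Tail Bounds}

Under a general smooth measure, events that are unfavorable to the same
alternative may be negatively correlated, so Harris's
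inequality~\cite{Harris} does not apply. We replace it by an inequality
of the type proved in~\cite{Borell,MOS}. Fix $o\in\Omega$. A set
$Y\subset\Omega^n$ is {\it $o$-closed} if $\sigma\in Y$ implies
$\sigma^{i\to o}\in Y$ for all $i$.

\begin{proposition}\label{Prop:RHC}
For every $r\geq1$ there exists $p=p(r,\alpha)\in(0,1)$ such that all
$o$-closed sets $Y_1,\ldots,Y_r$ satisfy
\[
\mu(Y_1\cap\cdots\cap Y_r)\geq\prod_{j=1}^r\mu(Y_j)^{1/p}.
\]
\end{proposition}

\begin{proof}
Put $T=(2/\alpha)\log(1/\alpha)$ and $p=\alpha^2\exp(-rT)$, so that
$pT\leq1$. We show that
\begin{equation}\label{Eq:RHC}
\E\prod_jf_j\geq\prod_j\|f_j\|_p
\end{equation}
whenever $f_j\geq0$ and $f_j(\sigma^{i\to o})\geq f_j(\sigma)$ for all
$i,j,\sigma$. This hypothesis is inherited by the functions
$(\E_{\sigma_n}f_j^p)^{1/p}$ of the first $n-1$ coordinates. Hence, by
induction, it suffices to consider $n=1$. We may assume that
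$f_j(o)=1$, and write $f_j=\exp(-u_j)$ with $0\leq u_j\leq\infty$.

If some $u_j$ exceeds $T$ at some point, then
$\E f_j^p\leq1-\alpha(1-\exp(-pT))\leq\exp(-\alpha pT/2)$. So the right
hand side of~(\ref{Eq:RHC}) is at most $\alpha$, while the left hand
side is at least $\mu_1(o)\geq\alpha$.

Otherwise, $u=\sum_ju_j$ takes values in $[0,rT]$, and
$\Var u\geq\alpha(\E u)^2$ since $u(o)=0$. For $0\leq t\leq1$, the
second derivative of $\log\E\exp(-tu)$ is the variance of $u$ under a
measure whose density is at least $\exp(-rT)$. Therefore
\[
\log\E\prod_jf_j\geq-\E u+\frac\alpha2\exp(-rT)(\E u)^2.
\]
On the other hand, since $\max u_j\leq\E u_j/\alpha$,
\[
\log\|f_j\|_p\leq\frac{\E\exp(-pu_j)-1}{p}
\leq-\E u_j+\frac p2\,\E u_j^2\leq-\E u_j+\frac p{2\alpha}(\E u_j)^2.
\]
Summing over $j$ and using $\sum_j(\E u_j)^2\leq(\E u)^2$, we
get~(\ref{Eq:RHC}).
\end{proof}

Let $\xi_1,\xi_2,\ldots$ be independent variables, each equal to $1$
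and to $-1$ with probability $2\alpha$, and to $0$ otherwise. A sum
$X=\sum_id_i\xi_i$ satisfies $\E X^2=4\alpha\|d\|_2^2$ and
$\E X^4\leq(4\alpha+48\alpha^2)\|d\|_2^4\leq12\alpha\|d\|_2^4$. By
symmetry and the Paley--Zygmund inequality,
\begin{equation}\label{Eq:PZ}
\Pr\big[X\geq\sqrt\alpha\,\|d\|_2\big]\geq\alpha/4.
\end{equation}
The next proposition uses the grouping argument of
Montgomery-Smith~\cite{MS}.

\begin{proposition}\label{Prop:Tail}
Let $m\geq1$ be an integer, and suppose that
$\Pr[X>3]<\frac12(\alpha/4)^m$. Call an index $i$ large if
$|d_i|\geq4/(m\sqrt\alpha)$. Then fewer than $m$ indices are large, and
the other indices satisfy $\sum d_i^2\leq32/(\alpha m)$.
\end{proposition}

\begin{proof}
Put $t=4/(m\sqrt\alpha)$. Suppose that there are $m$ disjoint sets of
indices, on each of which $\sum d_i^2\geq t^2$. By~(\ref{Eq:PZ}), with
probability at least $\frac12(\alpha/4)^m$ each of these sets
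contributes at least $4/m$ to $X$ and the remaining indices contribute
a nonnegative amount. This contradicts the hypothesis. In particular,
fewer than $m$ indices are large. Divide the other indices greedily
into groups with $t^2\leq\sum d_i^2<2t^2$ and a remainder with
$\sum d_i^2<t^2$. There are fewer than $m$ groups, so the total is at
most $2mt^2$.
\end{proof}

\section{Proof of the Main Lemma}
\label{sec:Lemma}

The main lemma says that Gibbard's theorem is polynomially stable if we
do not require the approximating probabilities to be nonnegative. To
state it, we need a normal form for the single-voter terms.

Let $\mathcal L$ be the linear space of localized maps
$\phi:\Omega\to\R^A$ with $\sum_a\phi_a=0$. On an edge with label
$\{a,b\}$, the increase of $\phi_a$ when $a$ is raised equals the
increase of $\phi_b$ when $b$ is raised. We call this number the {\it
slope} of $\phi$ on the edge.

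\begin{definition}
A map $\phi\in\mathcal L$ is reduced if all its slopes are nonnegative,
and every pair of alternatives is the label of some edge with slope
zero.
\end{definition}

\begin{lemma}\label{Lemma:Main}
Let $F$ be a rule with $M=M(F)\leq1$. Then there exist functions
\begin{equation}\label{Eq:H}
H_a(\sigma)=\E F_a+\sum_{i=1}^n\phi_{i,a}(\sigma_i)
+\sum_{b\neq a}h_{ab}(\sigma),\qquad a\in A,
\end{equation}
such that $\E|F_a-H_a|=O(\sqrt M)$, and:
\begin{itemize}
\item each $\phi_i=(\phi_{i,a})_{a\in A}$ is a reduced element of
$\mathcal L$;
\item each $h_{ab}$ is a non-decreasing function of $x^{ab}$, with
$h_{ba}(\sigma)=-h_{ab}(\sigma)$ and $\Var h_{ab}=O(1)$.
\end{itemize}
\end{lemma}

The proof occupies the rest of this section. For $S\subset[n]$, define
$r_S\geq0$ by
\[
r_S^2=\sum_e\sum_{d\notin e}\|Q_{[n]}^eF_d^S\|_2^2.
\]
Let $d\notin e$. Since $0\leq F_d\leq1$, Claim~\ref{Claim:Defect} shows
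that the conditional variance of $F_d$ on an edge $\ell$ with label $e$
is at most $\Delta(\ell)$. Hence, by~(\ref{Eq:ES})
and~(\ref{Eq:Defect}),
\begin{equation}\label{Eq:rS}
\sum_Sr_S^2=\sum_e\sum_{d\notin e}\|Q_{[n]}^eF_d\|_2^2\leq kM/\alpha.
\end{equation}
We approximate each component $F^S$ with error $O(r_S)$, and then make
the pairwise terms monotone.

\subsection{Components Involving at Least Two Voters}

Let $|S|\geq2$, and split $S$ into non-empty sets $I$ and $J$. We claim
that for every $a\in A$,
\begin{equation}\label{Eq:Mixed}
\|Q_I^eQ_J^{e'}F_a^S\|_2\leq kr_S\qquad\mbox{unless } e=e'\mbox{ and }a\in e.
\end{equation}
If $a\notin e$ or $a\notin e'$, then the left hand side is at most
$r_S$, by~(\ref{Eq:ES}) and since the two projections commute. If
$e\neq e'$ and $a$ lies in both pairs, then no other alternative does,
and we apply the previous case to each term of
$F_a^S=-\sum_{d\neq a}F_d^S$.

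Let $\Pi_J$ be the orthogonal projection of $V_S$ onto
$V_I\otimes\mathrm{span}_e\{\chi_J^e\}$, and define $\Pi_I$
symmetrically. Fix $e$, and apply Proposition~\ref{Prop:Gap} to
$Q_I^eF_a^S$, with the block $J$ and all the pairs except $e$.
By~(\ref{Eq:Mixed}), this function is within $O(r_S)$ of
$V_I\otimes\chi_J^e$. Since $\Pi_J$ commutes with $Q_I^e$, we get
\[
\|Q_I^e(\Id-\Pi_J)F_a^S\|_2=O(r_S)\qquad\mbox{for every }e.
\]
A second application of Proposition~\ref{Prop:Gap}, with the block $I$
and all the pairs, gives $\|(\Id-\Pi_J)F_a^S\|_2=O(r_S)$. The same
holds for $\Pi_I$. Thus $F_a^S$ is within $O(r_S)$ of
\[
\Pi_I\Pi_JF_a^S=\sum_{e,e'}t_a(e,e')\,\chi_I^e\chi_J^{e'}.
\]
By~(\ref{Eq:Chi}), the operator $Q_I^eQ_J^{e'}$ annihilates all the
terms of this sum but one, and shrinks that term by at most a constant
factor. Therefore:
\begin{itemize}
\item $\sum_at_a(e,e')=0$, because $\sum_aF_a^S=0$;
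\item $|t_a(e,e')|=O(\|F_a^S\|_2)$;
\item $|t_a(e,e')|=O(r_S)$ unless $e=e'$ and $a\in e$,
by~(\ref{Eq:Mixed}).
\end{itemize}
For $e=\{a,b\}$ it follows that $t_a(e,e)+t_b(e,e)=O(r_S)$. Put
$g_{ab}^S=\frac12(t_a(e,e)-t_b(e,e))\chi_S^e$. Then
$g_{ba}^S=-g_{ab}^S$, and
\begin{equation}\label{Eq:High}
\Big\|F_a^S-\sum_{b\neq a}g_{ab}^S\Big\|_2=O(r_S).
\end{equation}
The function $g_{ab}=\sum_{|S|\geq2}g_{ab}^S$ depends only on $x^{ab}$,
and by orthogonality, $\|g_{ab}\|_2=O(1)$.

\subsection{Components Involving a Single Voter}

The maps $\Omega\to\R^A$ whose coordinates sum to zero form a finite
dimensional space that depends only on $k$. Its subspace $\mathcal L$
is defined by the vanishing of the increments of the $d$'th coordinate
along the edges whose label does not contain $d$. For $F^{\{i\}}$, each
of these increments is $O(r_{\{i\}})$. Apply to $F^{\{i\}}$ a fixed
linear projection onto $\mathcal L$, and subtract the mean. We get
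$\psi_i\in\mathcal L$, of mean zero, with
\[
\|F^{\{i\}}-\psi_i\|_\infty=O(r_{\{i\}}),\qquad
\|\psi_i\|_\infty=O\big(\max_a\|F_a^{\{i\}}\|_2\big).
\]
In particular, $\sum_i\|\psi_i\|_\infty^2=O(1)$. The errors made for
different sets $S$ are orthogonal. So by~(\ref{Eq:rS})
and~(\ref{Eq:High}), the functions
$H'_a=\E F_a+\sum_i\psi_{i,a}+\sum_{b\neq a}g_{ab}$ satisfy
\begin{equation}\label{Eq:Hprime}
\|F_a-H'_a\|_2=O(\sqrt M).
\end{equation}

Let $s_i^{ab}=s_i^{ba}$ be the least slope of $\psi_i$ on an edge with
label $\{a,b\}$, and put
\[
\phi_{i,a}=\psi_{i,a}-\sum_{b\neq a}s_i^{ab}\big(x_i^{ab}-\tfrac12\big),
\qquad
f_{ab}=g_{ab}+\sum_{i=1}^ns_i^{ab}\big(x_i^{ab}-\tfrac12\big).
\]
Then $\phi_i$ is a reduced element of $\mathcal L$, the function
$f_{ab}=-f_{ba}$ depends only on $x^{ab}$ and has variance $O(1)$, and
\[
H'_a=\E F_a+\sum_i\phi_{i,a}+\sum_{b\neq a}f_{ab}.
\]

\subsection{Making the Pairwise Terms Monotone}

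Fix a pair $\{a,b\}$. Regard $f_{ab}$ as a function on $\{0,1\}^n$,
equipped with the law $\nu$ of $x^{ab}$. For each voter $i$, choose an
edge with label $\{a,b\}$ on which $\phi_i$ has slope zero. Let
$\lambda_i$ be the distribution on its two endpoints under which
$x_i^{ab}$ has the same law as under $\mu_i$. With
$N=\lceil1/\alpha\rceil$, we can write
\[
\mu_i=\tfrac1N\lambda_i+\big(1-\tfrac1N\big)\lambda_i',
\]
where $\lambda'_i$ is a probability measure under which $x_i^{ab}$
again has the same law. Choose $B\subset[n]$ by including each voter
independently with probability $1/N$. Draw $\sigma_i$ from $\lambda_i$
if $i\in B$, and from $\lambda'_i$ otherwise. Then $\sigma$ has law
$\mu$, and conditionally on $B$, the vector $x^{ab}$ has law $\nu$.

Condition on $B$ and on the rankings outside $B$. The remaining
profiles form a cube $\{0,1\}^B$. On this cube, all the functions
$\phi_{i,a}$ and all the functions $f_{ac}$ with $c\neq b$ are
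constant, so $H'_a-f_{ab}$ is constant. Hence the $L^1$ distance of
$f_{ab}$ from the non-decreasing functions on the cube is at most the
mean of $|F_a-H'_a|$ on the cube, plus the corresponding distance for
$F_a$. By Proposition~\ref{Prop:Monotone} with singleton blocks and
Claim~\ref{Claim:Defect}, the latter is at most the mean of
$2\sum_{i\in B}\Delta(\ell_i)$, where $\ell_i$ is the edge of the cube
through $\sigma$ in direction $i$. Removing the conditioning and
using~(\ref{Eq:Defect}) and~(\ref{Eq:Hprime}), we get
\[
\E_B\dist_B(f_{ab})\leq\E|F_a-H'_a|+2M/\alpha=O(\sqrt M).
\]

Now assign the voters to $N$ classes, independently and uniformly. Each
class is distributed like $B$, so for some partition we have
$\sum_j\dist_{B_j}(f_{ab})=O(\sqrt M)$.
Proposition~\ref{Prop:Monotone} gives a non-decreasing function
$h_{ab}$ of $x^{ab}$ with $\E|f_{ab}-h_{ab}|=O(\sqrt M)$ and
$\Var h_{ab}=O(1)$. The function $h_{ba}=-h_{ab}$ is non-decreasing in
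$x^{ba}$. Doing this for every pair completes the proof of
Lemma~\ref{Lemma:Main}. \qed

\section{Proof of Theorems~\ref{Thm:Main}, \ref{Thm:Granular}
and~\ref{Thm:Dictator}}
\label{sec:Proof}

Let $p=p(k+1,\alpha)$ be given by Proposition~\ref{Prop:RHC}. In this
section we assume that $M(F)\leq\delta$, where $\delta>0$ is
sufficiently small in terms of $k$ and $\alpha$, and we put
\[
\gamma=\frac{p}{6(k+k^3\log(1/\alpha))},\qquad
m=\lfloor\gamma\log(1/\delta)\rfloor,\qquad\theta=\delta^\gamma.
\]
Let $H$ be as in Lemma~\ref{Lemma:Main}. Since $\delta$ is small, we
have $m\geq1$, $\theta<1/2$, and
\begin{equation}\label{Eq:Close}
\E|F_a-H_a|\leq\delta^{1/3}\qquad\mbox{for all }a\in A.
\end{equation}

\subsection{Bounding the Single-Voter Terms}
\label{sec:sub:Squares}

Let $a,b,c$ be distinct alternatives. A {\it square} of type $(a,b,c)$
consists of four rankings $\pi^{yz}$, $y,z\in\{0,1\}$, such that
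$\pi^{yz}$ ranks $a$ above $b$ if and only if $y=1$, ranks $a$ above
$c$ if and only if $z=1$, and compares $a$ with every other alternative
in a way that does not depend on $(y,z)$. The {\it second difference}
of $f:\Omega\to\R$ on the square is $\sum_{y,z}(-1)^{y+z}f(\pi^{yz})$.

Suppose that each voter $i$ in some set $U$ is given a square
$(\pi_i^{yz})$ of type $(a,b,c)$. We construct four random profiles
$\sigma^{uv}$, $u,v\in\{0,1\}$, treating the voters independently. A
voter $i\in U$ is {\it active} with probability $4\alpha$. In this case
we draw uniform bits $y_i,z_i$ and put
$\sigma_i^{uv}=\pi_i^{y_i\oplus u,\,z_i\oplus v}$. Otherwise, she has
the same ranking in all four profiles. It is drawn from the measure
obtained from $\mu_i$ by removing mass $\alpha$ from each point of her
square and normalizing. A voter outside $U$ has the same ranking in all
four profiles, drawn from $\mu_i$. Each $\sigma^{uv}$ has law $\mu$.
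For $f:\Omega^n\to\R$, put
\[
\Box f=\sum_{u,v}(-1)^{u+v}f(\sigma^{uv}).
\]
This random variable has the following properties.
\begin{itemize}
\item If $0\leq f\leq1$, then $|\Box f|\leq2$. In general,
$\E|\Box f|\leq4\,\E|f|$.
\item If $f$ is a function of $x^{ad}$ for a single $d$, then
$\Box f=0$. Indeed, $x^{ad}$ depends on at most one of $u$ and $v$.
\item If $f=\sum_if_i(\sigma_i)$, then $\Box f=\sum_{i\in U}d_i\xi_i$,
where $d_i$ is the second difference of $f_i$ on the square of voter
$i$. Here $\xi_i=(-1)^{y_i+z_i}$ for an active voter and $\xi_i=0$
otherwise, so the $\xi_i$ are distributed as in~(\ref{Eq:PZ}).
\end{itemize}

Let $w_i=\max_a(\max\phi_{i,a}-\min\phi_{i,a})$.

\begin{proposition}\label{Prop:Head}
There exists $W\subset[n]$ with $|W|\leq k^3m$ such that the number
$\omega=(\sum_{i\notin W}w_i^2)^{1/2}$ satisfies
$\omega=O(1/\sqrt{\log(1/\delta)})$.
\end{proposition}

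\begin{proof}
Fix a voter $i$, and an alternative $a$ at which $w_i$ is attained.
Since $\phi_i$ is localized, $\phi_{i,a}$ is a function of
$(x_i^{ab})_{b\neq a}$, and this vector ranges over the whole cube
$\{0,1\}^{k-1}$. Since $\phi_i$ is reduced, in every direction of this
cube there is an edge on which $\phi_{i,a}$ is constant. The increments
along two neighboring parallel edges differ by a second difference. So
every increment is at most $k$ times the largest absolute value of a
second difference. It follows that there is a square, of some type
$(a,b,c)$, on which the second difference $d_i$ of $\phi_{i,a}$
satisfies $|d_i|\geq w_i/k^2$. Give this square to voter $i$.

Divide the voters into at most $k^3$ classes, according to the types of
their squares. For the class $U$ of type $(a,b,c)$ we have
$\Box H_a=\sum_{i\in U}d_i\xi_i$. By~(\ref{Eq:Close}),
\[
\Pr[\Box H_a>3]\leq\Pr[\Box(H_a-F_a)>1]\leq4\delta^{1/3}
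<\tfrac12\delta^{1/6}\leq\tfrac12(\alpha/4)^m.
\]
Apply Proposition~\ref{Prop:Tail} to each class, and let $W$ be the set
of all the large indices. Then $|W|\leq k^3m$ and
$\omega^2\leq32k^7/(\alpha m)$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Main}}

We modify $H$ in two ways. First, we remove
\[
Z_a=\sum_{i\notin W}(\phi_{i,a}-\E\phi_{i,a}),
\]
which satisfies $\|Z_a\|_2\leq\omega$. Second, we truncate the pairwise
terms. Let $l_{ab}$ be the least number with
$\mu(h_{ab}\leq l_{ab})\geq\theta$. Since $\theta<1/2$ and
$h_{ba}=-h_{ab}$, a median of $h_{ab}$ lies between $l_{ab}$ and
$-l_{ba}$. Let $h^*_{ab}(\sigma)$ be the point of $[l_{ab},-l_{ba}]$
that is nearest to $h_{ab}(\sigma)$. Then $h^*_{ab}=-h^*_{ba}$ is a
non-decreasing function of $x^{ab}$. A median is within one standard
deviation of the mean, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{Eq:Clip}
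\mu(h^*_{ab}\neq h_{ab})\leq2\theta,\qquad
\E|h^*_{ab}-h_{ab}|\leq2\sqrt{2\theta\Var h_{ab}}=O(\sqrt\theta).
\end{equation}
Define
\[
G'_a=\E F_a+\sum_{i\in W}\phi_{i,a}+\sum_{i\notin W}\E\phi_{i,a}
+\sum_{b\neq a}h^*_{ab}.
\]
The map $G'$ is localized and non-perverse, and $\sum_aG'_a=1$.

\begin{claim}\label{Claim:Positive}
Let $\zeta=2\omega+\delta^{1/6}$. Then $G'_a(\sigma)\geq-\zeta$ for
every alternative $a$ and every profile $\sigma$.
\end{claim}

\begin{proof}
Let $o$ be a ranking in which $a$ is last. Each $\phi_{i,a}$ attains
its minimum at $o$, so $G'_a$ is everywhere at least
\[
t=\E F_a+\sum_{i\in W}\phi_{i,a}(o)+\sum_{i\notin W}\E\phi_{i,a}
+\sum_{b\neq a}l_{ab}.
\]
Consider the $k+1$ sets
\[
\{h_{ab}\leq l_{ab}\}\quad(b\neq a),\qquad
\{Z_a\leq2\omega\},\qquad
\{\sigma_i=o\mbox{ for all }i\in W\}.
\]
All of them are $o$-closed. The first $k-1$ have measure at least
$\theta$, the next has measure at least $3/4\geq\theta$ by Chebyshev's
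inequality, and the last has measure at least $\alpha^{k^3m}$. By
Proposition~\ref{Prop:RHC} and the choice of $\gamma$, their
intersection has measure at least
\[
\big(\theta^k\alpha^{k^3m}\big)^{1/p}\geq\delta^{1/6}.
\]
On the intersection we have $H_a\leq t+2\omega$ and $F_a\geq0$. Thus,
by~(\ref{Eq:Close}), $\delta^{1/6}(-t-2\omega)\leq\delta^{1/3}$, that
is, $t\geq-\zeta$.
\end{proof}

By Claim~\ref{Claim:Positive}, the functions
$G_a=(G'_a+\zeta)/(1+k\zeta)$ form a rule, and by
Claim~\ref{Claim:Local} this rule is strategyproof. Since
$G'_a-G_a=\zeta(kG_a-1)$, at every profile we have
\begin{equation}\label{Eq:Pointwise}
|F_a-G_a|\leq|F_a-H_a|+\sum_{b\neq a}|h_{ab}-h^*_{ab}|+|Z_a|+k\zeta.
\end{equation}
Taking expectations, and using~(\ref{Eq:Close}) and~(\ref{Eq:Clip}), we
get
\begin{equation}\label{Eq:Final}
D(F)=O\big(\omega+\delta^{\gamma/2}\big).
\end{equation}
By Proposition~\ref{Prop:Head}, this is $O(1/\sqrt{\log(1/\delta)})$.
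Taking $\delta=\exp(-C/\epsilon^2)$ with $C$ large enough completes the
proof. \qed

\subsection{Proof of Theorem~\ref{Thm:Granular}}

We improve the bound on $\omega$. Assume that $\delta$ is small also in
terms of $q$, so that $4/(m\sqrt\alpha)\leq1/(4q)$ and
$8\pi q\delta^{1/3}\leq1/2$. Consider a class $U$ of type $(a,b,c)$ in
the proof of Proposition~\ref{Prop:Head}. Since $q\Box F_a$ is an
integer, (\ref{Eq:Close}) gives
\[
1-8\pi q\delta^{1/3}\leq\E\cos(2\pi q\Box H_a)
=\prod_{i\in U}\Big(1-4\alpha\big(1-\cos(2\pi qd_i)\big)\Big).
\]
Every factor has absolute value at most one. For $i\notin W$ we have
$|d_i|\leq1/(4q)$, and the factor lies between $0$ and
$\exp(-32\alpha q^2d_i^2)$. Hence
$\sum_{i\in U\setminus W}d_i^2=O(\delta^{1/3})$. Summing over the
classes gives $\omega=O(\delta^{1/6})$, and
by~(\ref{Eq:Final}), $D(F)=O(\delta^{\gamma/2})$.

Letting $\delta$ decrease to $M(F)$ proves the theorem, with
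$c=\gamma/2$, whenever $M(F)$ is below a threshold that depends on
$k,\alpha$ and $q$. Above the threshold it suffices to increase $C$,
since $D(F)\leq1$. \qed

\subsection{Proof of Theorem~\ref{Thm:Dictator}}

Take $\delta=\beta^{C/\epsilon^2}$ with $C$ large, and let $G$ be the
rule constructed above. By Proposition~\ref{Prop:Head},
$\omega^2=O(\epsilon^2/(C\log(1/\beta)))$. Thus $\zeta=O(\epsilon)$,
and $F$ is within distance $O(\epsilon)$ of $G$. By Hoeffding's
inequality~\cite{Hoeffding},
\[
\mu(|Z_a|>\epsilon)\leq2\exp(-2\epsilon^2/\omega^2)\leq\beta/4.
\]
By~(\ref{Eq:Close}) and~(\ref{Eq:Clip}), the set on which
$|F_a-H_a|>\delta^{1/6}$ or $h_{ab}\neq h_{ab}^*$ for some $b$ has
measure at most $\delta^{1/6}+2k\theta\leq\beta/4$. Some profile
outside these two sets has $F_a\geq1-\epsilon$. So
by~(\ref{Eq:Pointwise}), there is $\eta=O(\epsilon)$ such that
$\max G_a\geq1-\eta$ for every $a$. It remains to show that $G$ is
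$O(\eta)$-close to a random dictatorship.

By its construction, $G$ has the form
\[
G_a=c_a+\sum_iu_{i,a}(\sigma_i)+\sum_{b\neq a}v_{ab}(x^{ab}),
\]
where $u_{i,a}$ is a non-decreasing function of $(x_i^{ab})_{b\neq a}$,
and $v_{ab}$ is non-decreasing. We normalize these functions to vanish
at the zero vector. Then all the terms are nonnegative, including
$c_a=\min G_a$. Let $\lambda_{i,a}$ be the value of $u_{i,a}$ when $a$
is first, and let $u_{i,a}^b$ be its value when $b$ is first and $a$ is
second.

When all the voters rank $b$ first and $a$ second, $G_b$ is maximal,
and so $G_a\leq\eta$. That is,
\begin{equation}\label{Eq:Second}
c_a+\sum_iu_{i,a}^b+\sum_{d\neq a,b}\max v_{ad}\leq\eta.
\end{equation}
Whenever $a$ is not first in $\sigma_i$, we have
$u_{i,a}(\sigma_i)\leq\sum_{b\neq a}u_{i,a}^b$. Moreover, as $k\geq3$,
each $v_{ad}$ appears in~(\ref{Eq:Second}) for some $b$.
Summing~(\ref{Eq:Second}) over $b$, and writing $\Top(\sigma_i)$ for
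the first alternative of $\sigma_i$, we get at every profile
\[
0\leq G_a-\sum_i\lambda_{i,a}\one[\Top(\sigma_i)=a]\leq k\eta.
\]
Let $\lambda_i=\min_a\lambda_{i,a}$. Sum the last inequality over $a$,
at a profile in which each voter ranks first an alternative attaining
her minimum. This gives $1-k^2\eta\leq\sum_i\lambda_i\leq1$. Increase
$\lambda_1$ so that the sum becomes one, and consider the random
dictatorship with the resulting weights. At every profile, both this
rule and $G$ dominate the vector
$(\sum_i\lambda_i\one[\Top(\sigma_i)=a])_{a\in A}$ formed with the
original weights. Hence the distance between them is at most
$k^2\eta$. \qed

\section{Tightness of Results}
\label{sec:Tightness}

In this section we prove Theorem~\ref{Thm:Tight}. The rule that we use
is a truncated affine function of a score. Rules of this general kind
also appear in the constructions of~\cite{BP}.

Put $\tau=64\epsilon^2/\alpha^3$ and $n_0=\lceil8/\tau\rceil$. For small
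$\epsilon$ we have $n_0\leq9/\tau\leq1/\epsilon^2\leq n$. Define
\[
H_a(\sigma)=\frac1k+\tau\sum_{i=1}^{n_0}
\Big(\one[\Top(\sigma_i)=a]-\mu_i(\Top=a)\Big).
\]
Then $\sum_aH_a=1$. Call a profile {\it bad} if some $H_a$ is negative
there. Let $F$ be the uniform lottery at the bad profiles, and let
$F=H$ elsewhere. By Hoeffding's inequality, the bad profiles have
measure at most
\[
\rho=k\exp\Big(-\frac{2}{9k^2\tau}\Big).
\]

\medskip\noindent\textbf{The gains are small.} The voters $i>n_0$ do
not affect $F$. Any other voter can change $H$ only by moving mass from
her favorite alternative to another one. So voter $i$ can gain at
$\sigma$ only if $\sigma^{i\to\pi}$ is bad for some $\pi$, possibly
$\pi=\sigma_i$. This has probability at most $\rho/\alpha$, and a gain
is never larger than one. Therefore
\[
M(F)\leq k\sum_i\E\max_\pi\gain_i(\sigma,\pi)\leq kn_0\rho/\alpha
\leq\exp(-c/\epsilon^2),
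\]
provided that $c$ is small enough and $\epsilon<c$.

\medskip\noindent\textbf{The distance is large.} Let $G$ be a
strategyproof rule, and fix distinct alternatives $a,b,c$. A
strategyproof duple on a pair $\{a,d\}$ is localized, by
Claim~\ref{Claim:Defect}. So it is unchanged by every swap with another
label, and hence is a function of $x^{ad}$. By
Theorem~\ref{Thm:Gibbard},
\[
G_a=\sum_iu_i(\sigma_i)+\sum_{d\neq a}v_d(x^{ad}),
\qquad\mbox{where } u_i\geq0\mbox{ and }\sum_i\max u_i\leq1.
\]
Apply the construction of Section~\ref{sec:sub:Squares} with
$U=[n_0]$, using squares of type $(a,b,c)$ in which $a$ is above all
the alternatives other than $b$ and $c$. The second difference of
$\one[\Top=a]$ on such a square is $1$. The second differences $d_i$ of
the functions $u_i$ satisfy $\sum_i|d_i|\leq2$. Thus
$\Box(H_a-G_a)=\sum_{i\leq n_0}(\tau-d_i)\xi_i$, and by the
Cauchy--Schwarz inequality,
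\[
\Big(\sum_{i\leq n_0}(\tau-d_i)^2\Big)^{1/2}
\geq\frac{\tau n_0-2}{\sqrt{n_0}}\geq\frac34\tau\sqrt{n_0}\geq2\sqrt\tau.
\]
By~(\ref{Eq:PZ}) and symmetry, $|\Box(H_a-G_a)|\geq2\sqrt{\alpha\tau}$
with probability at least $\alpha/2$. The probability that one of the
four profiles is bad is at most $4\rho$, which is below $\alpha/4$ for
small $\epsilon$. Hence
\[
4\,\E|F_a-G_a|\geq\E|\Box(F_a-G_a)|
\geq\frac\alpha4\cdot2\sqrt{\alpha\tau}=4\epsilon.
\]
The distance between $F$ and $G$ is at least $\E|F_a-G_a|$, so
$D(F)\geq\epsilon$. \qed

\section{Questions for Further Research}
\label{sec:Questions}

\begin{itemize}
\item Our constants grow very quickly with $k$. For deterministic rules
and the uniform measure, the dependence on $k$ is
polynomial~\cite{MR}. Can the constant $C$ of Theorem~\ref{Thm:Main} be
taken polynomial in $k$ for the uniform measure, perhaps after allowing
manipulations other than adjacent swaps?

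\item The exponent in Theorem~\ref{Thm:Granular} comes from
Proposition~\ref{Prop:RHC} and is very small. We do not know its
optimal value, or whether it can be made independent of $k$ and
$\alpha$.

\item The proof uses both the independence of the voters and the fact
that every ranking has probability bounded away from zero. It would be
interesting to treat weakly dependent voters, and restricted domains of
rankings on which the strategyproof rules have been classified.
\end{itemize}

\end{document}
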